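\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\simple}[1]{\F\langle #1\rangle}
\DeclareMathOperator{\opt}{opt}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rank}{rank}

\title{Optimal Reduction of Multi-Filtered Chain Complexes\\ up to Homology Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The chunk algorithm of Fugacci and Kerber returns the smallest $d$-filtered chain complex that is quasi-isomorphic to its input. We treat the larger class of all complexes with the same persistent homology modules, for every $d$ and every field. This class always has a member that is smallest in each dimension and at each value if and only if $d\le2$, or $d=3$ and the field is infinite. We compute this member in matrix multiplication time for $d=2$, and in randomized polynomial time for $d=3$. In all other cases, minimizing the number of generators is polynomial-time equivalent to deciding the solvability of polynomial equations over the field. If the minimum is $s$, the chunk algorithm returns $O(s^{d-1})$ generators for $d\ge2$. For $d\ge4$, this guarantee is the best possible up to a constant factor: achieving $o(s^{d-1})$ is NP-hard over a finite field, and over $\Q$ it would decide Hilbert's tenth problem for $\Q$.
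\end{abstract}

\section{Introduction}\label{sec:intro}

A computation in multi-parameter persistence usually starts from a filtered chain complex and ends with an invariant of its homology modules. These invariants are expensive, so one first tries to shrink the complex. Fugacci and Kerber~\cite{FK} introduced the \emph{chunk algorithm} for this purpose. Their main theorem says that, in each dimension and at each filtration value, no complex quasi-isomorphic to the input has fewer generators than the output.

An invariant of the homology modules, however, is constant on a larger class. It consists of the complexes that are \emph{homology-equivalent} to the input, meaning that their homology modules are isomorphic to those of the input, whether or not a chain map induces the isomorphisms. Fugacci and Kerber point out that their theorem fails for this class, and they leave further optimality properties to future work. Three questions arise. Does the larger class have a smallest member? Can one compute it? And how far from it is the output of the chunk algorithm?

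\paragraph{Contribution.}
We answer these questions for every number $d$ of parameters and every field $\F$. Let $\opt(C)$ be the least number of generators of a complex homology-equivalent to $C$. We call such a complex \emph{smallest} if it minimizes the number of generators in all dimensions and at all values at once, which is the notion of optimality in~\cite{FK}. For $d=1$, the chunk algorithm already returns a smallest complex. The other cases are as follows (Theorems~\ref{thm:two}, \ref{thm:three}, \ref{thm:exist} and~\ref{thm:hard}).

\begin{center}
\begin{tabular}{l|c|l}
 & smallest always exists & complexity of minimization\\ \hline
$d=2$, any field & yes & $O(n^\omega)$, with an explicit size formula\\
$d=3$, $\F$ infinite & yes & randomized polynomial time\\
$d=3$, $\F$ finite & no & NP-complete\\
$d\ge4$, any field & no & equivalent to polynomial equations over $\F$
\end{tabular}
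\end{center}

Here $n$ is the number of input generators, and $\omega>2$ is any exponent such that $n\times n$ matrices can be multiplied in $O(n^\omega)$ operations. For $d=3$, the decision problem is equivalent to Edmonds' problem of deciding whether a space of matrices contains an invertible one.

For $d\ge2$, the output of the chunk algorithm has at most $2^d\opt(C)^{d-1}$ generators. For $d=2$ it has at most $3\opt(C)$, and the factor $3$ is sharp (Theorem~\ref{thm:chunk}). Our main construction shows that, in the two hard cases, no efficient algorithm has a substantially better guarantee (Corollary~\ref{cor:approx}). For $d\ge4$, even a guarantee of $o(\opt(C)^{d-1})$ is as hard as solving polynomial equations over $\F$. By the recent negative solution of Hilbert's tenth problem over $\Q$~\cite{OAI,BB}, no algorithm at all achieves it with rational coefficients. For $d=3$ over a finite field, it is NP-hard to lower the exponent $2$.

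\paragraph{Comparison with related work.}
The journal version~\cite{FKR} of~\cite{FK} also proves optimality only up to quasi-isomorphism. Minimal presentations and resolutions describe one homology module at a time. For $d=2$, they were computed in cubic time by Lesnick and Wright~\cite{LW}, and in time $O(n^\omega)$ by Dey, Lavrenko and Mukherjee~\cite{DLM}, whose algorithm we call as a subroutine. For $d=3$, see~\cite{DV}. Landi and Scaramuccia~\cite{LS} and Guidolin and Landi~\cite{GL} proved inequalities between the numbers of critical cells and the Betti tables of the homology. The inequalities in~\cite{GL} are shown to be sharp by examples, whereas we ask for the exact optimum for given modules.

Our starting point, that a complex is a perturbation of the minimal resolution of its homology, is known. It appears for differential modules in the work of Brown and Erman~\cite{BE}, and Banks and VandeBogert~\cite{BV} study these perturbations and the cancellations they cause. We include a proof of the version that we need.

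The hardness proof borrows several ideas. Spaces of matrices were encoded as spaces of module homomorphisms in~\cite{IKS}, and matrix problems were encoded in persistence modules in~\cite{BBK}. Powers of coprime polynomials serve as a substitute for general position over small fields in Niederreiter's sequences~\cite{Nie}. Our passage from homomorphisms to extension classes is a form of local duality; compare~\cite{BLL}.

\section{Background}\label{sec:back}

\paragraph{Filtered chain complexes.}
Fix a field $\F$ and an integer $d\ge1$. Constants in asymptotic notation may depend on $d$. Let $\e_1,\dots,\e_d$ be the unit vectors of $\Z^d$, let $\e_\alpha=\sum_{i\in\alpha}\e_i$, and let $\one=(1,\dots,1)$. We order $\Z^d$ coordinatewise.

A \emph{module} is a finitely generated $\Z^d$-graded module over $R=\F[x_1,\dots,x_d]$. We write $M^p$ for the part of $M$ at the \emph{value} $p\in\Z^d$. Homomorphisms preserve values, and $\Ext$ is taken in this category. A \emph{$d$-filtered chain complex} $C$ is a bounded complex of free modules in non-negative dimensions, with given homogeneous bases. We denote by $\gamma^p_k(C)$ the number of its $k$-generators of value $p$, and by $|C|$ the total number of generators. Real values give no extra generality, because finitely many complexes can be relabeled simultaneously by integers, keeping the order in each coordinate.

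Two such complexes $C$ and $D$ are \emph{homology-equivalent} if $H_k(C)\cong H_k(D)$ as modules for every $k$. The number $\opt(C)$ is the minimum of $|D|$ over all $D$ homology-equivalent to $C$. Such a $D$ is \emph{smallest} if $\gamma^p_k(D)\le\gamma^p_k(D')$ for all $k$, all $p$, and all $D'$ homology-equivalent to $C$.

\paragraph{Betti numbers and chunk reduction.}
Let $X$ be a bounded complex of modules, not necessarily free. Its \emph{Koszul complex at $p$} is the total complex of the cube formed by the $X^{p-\e_\alpha}$, $\alpha\subseteq\{1,\dots,d\}$, where $X^{p-\e_\alpha}$ is shifted up by $|\alpha|$. Its homology is $\Tor(X,\F)^p$. We put
\[
\delta^p_k(X)=\dim\Tor_k(X,\F)^p,\qquad \|X\|=\sum_{k,p}\delta^p_k(X).
\]
For a module $M$, the \emph{Betti number} $\beta^p_i(M):=\delta^p_i(M)$ counts the generators of value $p$ in step $i$ of the minimal free resolution. This resolution has length at most $d$, and its boundary matrices have no non-zero entry between generators of equal value.

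For a $d$-filtered chain complex, $\delta^p_k(C)=\dim H_k(C^p/C^{<p})$, where $C^{<p}=\sum_{q<p}C^q$. By the long exact sequence of the pair, this is the number denoted by $\delta^p_k(C)$ in~\cite{FK}. Clearly $\delta^p_k(C)\le\gamma^p_k(C)$.

\begin{theorem}[Fugacci and Kerber~\cite{FK}]\label{thm:FK}
On input $C$, the chunk algorithm returns in polynomial time a homotopy-equivalent complex $\bar C$ with $\gamma^p_k(\bar C)=\delta^p_k(C)$ for all $k$ and $p$.
\end{theorem}

The theorem is stated for $d=2$ in~\cite{FK} and holds for every $d$, as remarked there. Indeed, the algorithm cancels pairs of generators of equal value until every $C^p/C^{<p}$ has zero boundary map, and these cancellations do not depend on $d$.

We use the following standard facts; see~\cite{MS,Wei} for background. Let $\simple p$ be the one-dimensional module concentrated at $p$, and let $X[k]$ be $X$ shifted up by $k$.
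\begin{itemize}
\item[(F1)] The numbers $\delta^p_k$ are invariant under quasi-isomorphism. In a short exact sequence of complexes, each of the three numbers $\|\cdot\|$ is at most the sum of the other two. In particular, $\|X\|\le\sum_k\|X_k\|$.
\item[(F2)] If $X$ lies in non-negative dimensions, it is quasi-isomorphic to a $d$-filtered chain complex with $\|X\|$ generators. To see this, apply Theorem~\ref{thm:FK} to a finite free resolution of $X$.
\item[(F3)] With morphisms taken in the derived category,
\[
\delta^p_k(X)=\dim\Hom(X,\simple p[k])=\dim\Hom(\simple{p-\one}[k-d],X).
\]
The first equality follows by resolving $X$, and the second by resolving $\simple{p-\one}$.
\item[(F4)] If $x_i\colon M^{q-\e_i}\to M^q$ is bijective for all $q$ with $q_i=p_i$, then $M$ has no Betti numbers at $p$, since its Koszul complex at $p$ is the cone of an isomorphism.
\end{itemize}

\paragraph{Computing resolutions.}
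For fixed $d$, the minimal resolution of a module given by matrices on a finite grid is computable in polynomial time. At each grid point, a complement to the sum of the incoming images gives the minimal generators. One then computes the kernel of the resulting free cover point by point, and repeats. There are at most $d+1$ rounds, so the bit lengths also remain polynomial over $\Q$. This applies to $H_k(C)$, which is determined by a grid of at most $|C|^d$ points.

For $d=2$ we use the following result of~\cite{DLM}. If $C_{k-1}$, $C_k$ and $C_{k+1}$ have rank at most $n$, then a minimal resolution of $H_k(C)$, which has $O(n)$ generators, is computable in $O(n^\omega)$ operations.

\section{Algorithm}\label{sec:alg}

The algorithm takes a $d$-filtered chain complex $C$ with $d\le3$. It separates the homology modules $H_k=H_k(C)$ and joins them again so as to create as many local pairs as possible. The definitions made along the way apply to every $d$.

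\paragraph{Phase I: Resolution.}
Compute a minimal free resolution $F_k=(F_{k,d}\to\dots\to F_{k,0})$ of each $H_k$. Let $(W,\partial)$ be their direct sum, with $F_{k,i}$ placed in dimension $k+i$.

\paragraph{Phase II: Twisting.}
A \emph{twisting} is a homomorphism $\tau\colon W\to W$ that lowers the dimension by one and satisfies
\[
\tau(F_k)\subseteq\bigoplus_{l>k}F_l\quad\text{for all }k,\qquad (\partial+\tau)^2=0.
\]
We write $W_\tau$ for the complex $(W,\partial+\tau)$. A component of $\tau$ from $F_{k,i}$ to $F_{l,j}$ has $l+j=k+i-1$ and $l>k$, hence $j\le i-2$. Thus $\partial\tau+\tau\partial$ lowers the second index by at least $3$, and $\tau^2$ lowers it by at least $4$. Since this index lies between $0$ and $d$, we can proceed as follows.
\begin{itemize}
\item For $d=1$, the only twisting is $\tau=0$.
\item For $d=2$, a twisting is an arbitrary family of homomorphisms $F_{k,2}\to F_{k+1,0}$. For each $k$ and $p$, match as many generators of $F_{k,2}$ of value $p$ as possible with distinct generators of $F_{k+1,0}$ of value $p$. Let $\tau$ send each matched generator of $F_{k,2}$ to its partner, and all other generators to zero.
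\item For $d=3$, we have $\tau^2=0$, so the twistings are the solutions of the linear system $\partial\tau+\tau\partial=0$. Compute a basis of this space. Let $\tau$ be a combination of the basis vectors, with coefficients drawn independently and uniformly from a set of $2|W|$ elements of $\F$. This step needs a field with that many elements.
\end{itemize}

\paragraph{Phase III: Removal of local pairs.}
Apply the chunk algorithm to $W_\tau$ and return the result.

For $d=2$ there is a shortcut. The elements $u$ and $\partial u+\tau u$, where $u$ runs through the matched generators of the $F_{k,2}$, span an acyclic subcomplex of $W_\tau$. We return the quotient, which is free on the unmatched generators. Its boundary matrices arise from those of $W$ by substituting $-\partial u$ for each partner $\tau u$. This takes one matrix product per dimension.

\section{Correctness}\label{sec:correct}

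The first part of the next proposition shows that the output is homology-equivalent to $C$, whatever the random choices are. The second part shows that twistings account for every competitor.

\begin{proposition}[compare~\cite{BE,BV}]\label{prop:twist}
Let $d$ be arbitrary. Every $W_\tau$ is homology-equivalent to $C$. Conversely, for every $D$ homology-equivalent to $C$, there are a twisting $\tau$ and a quasi-isomorphism $W_\tau\to D$.
\end{proposition}

\begin{proof}
The sums $W^{\ge k}=\bigoplus_{l\ge k}F_l$ are subcomplexes of $W_\tau$. The only homology of $W^{\ge k}/W^{\ge k+1}$ is $H_k$, in dimension $k$. By the long exact sequence and descending induction, $W^{\ge k}$ has homology $H_l$ in each dimension $l\ge k$, and no other homology. This proves the first part.

For the converse, we construct $\tau$ by descending induction. Suppose that $\tau$ is defined on $W^{\ge k+1}$, and that $f\colon W^{\ge k+1}\to D$ is a chain map inducing isomorphisms in homology above dimension $k$. The cone of $f$ has the boundary map $(y,w)\mapsto(\partial y+fw,-(\partial+\tau)w)$. It is exact above dimension $k$, and its $k$-th homology is $H_k(D)\cong H_k$. As $F_k$ consists of free modules, we can lift step by step to a chain map from $F_k$, placed in dimensions $\ge k$, to the cone, which induces an isomorphism in dimension $k$.

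Write this map as $u\mapsto(hu,-\tau u)$, which defines $\tau$ on $F_k$. Being a chain map means that
\[
\partial h=h\partial+f\tau\qquad\text{and}\qquad(\partial+\tau)\tau+\tau\partial=0\qquad\text{on }F_k .
\]
The second identity gives $(\partial+\tau)^2=0$ on $W^{\ge k}$. The first says that $h$ extends $f$ to a chain map $W^{\ge k}\to D$. This map induces isomorphisms in all dimensions $\ge k$.
\end{proof}

Let $r^p_k(\tau)$ be the rank of the block of $\tau$ from the $k$-generators of value $p$ to the $(k-1)$-generators of value $p$. Let $\bar\tau$ be the $|W|\times|W|$ matrix that keeps only these blocks. Since $\partial$ has no entries between generators of equal value,
\begin{equation}\label{eq:rank}
\delta^p_k(W_\tau)=\gamma^p_k(W)-r^p_k(\tau)-r^p_{k+1}(\tau).
\end{equation}

\begin{corollary}\label{cor:rank}
We have $\opt(C)=|W|-2\max_\tau\rank\bar\tau$. A smallest complex homology-equivalent to $C$ exists if and only if one twisting $\tau$ minimizes all numbers $\delta^p_k(W_\tau)$ at once. In this case, the chunk algorithm turns $W_\tau$ into a smallest complex.
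\end{corollary}

\begin{proof}
Every competitor $D$ satisfies $\gamma^p_k(D)\ge\delta^p_k(D)=\delta^p_k(W_\tau)$ for some $\tau$ and all $k,p$. For every $\tau$, Theorem~\ref{thm:FK} provides a competitor for which equality holds. Summing~\eqref{eq:rank} gives the formula.
\end{proof}

\section{Optimality and complexity}\label{sec:optimal}

\paragraph{Smallest complexes.}
Let $n=|C|$ and $t_+=\max(t,0)$. We count field operations and comparisons of coordinates.

\begin{theorem}\label{thm:two}
For $d=2$ and any field, the algorithm returns a smallest complex homology-equivalent to $C$ in $O(n^\omega)$ operations. Its number of $k$-generators of value $p$ is
\[
\bigl(\beta^p_0(H_k)-\beta^p_2(H_{k-1})\bigr)_+ +\beta^p_1(H_{k-1})+\bigl(\beta^p_2(H_{k-2})-\beta^p_0(H_{k-1})\bigr)_+ .
\]
\end{theorem}

\begin{proof}
Every twisting satisfies $r^p_{k+2}(\tau)\le\min\{\beta^p_2(H_k),\beta^p_0(H_{k+1})\}$, and the matching attains all these bounds. By~\eqref{eq:rank}, it minimizes every $\delta^p_k(W_\tau)$. The minimum is the displayed number, which also counts the unmatched generators. Corollary~\ref{cor:rank} gives optimality.

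Let $n_k$ be the rank of $C_k$. Phase I costs $\sum_kO((n_{k-1}+n_k+n_{k+1})^\omega)=O(n^\omega)$, and Phase II only sorts values. Each product in Phase III involves two consecutive resolutions, so this phase also costs $O(n^\omega)$.
\end{proof}

\begin{theorem}\label{thm:three}
For $d=3$ and an infinite field, the algorithm takes polynomially many operations and returns a smallest complex homology-equivalent to $C$ with probability at least $1/2$.
\end{theorem}

\begin{proof}
For each $k$ and $p$, choose a minor of order $\max_\tau r^p_k(\tau)$ of the corresponding block that does not vanish identically on the space of twistings. The product of these minors is a non-zero polynomial of degree at most $|W|$ in the random coefficients. By the Schwartz--Zippel lemma, it is non-zero at the chosen point with probability at least $1/2$. In this event all ranks are maximal, and Corollary~\ref{cor:rank} applies. All three phases consist of linear algebra of polynomial size.
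\end{proof}

Repeating the algorithm $t$ times and keeping the output with the fewest generators lowers the failure probability to $2^{-t}$. The hypotheses on $d$ and $\F$ cannot be relaxed.

\begin{theorem}\label{thm:exist}
Every $d$-filtered chain complex over $\F$ has a smallest homology-equivalent complex if and only if $d\le2$, or $d=3$ and $\F$ is infinite.
\end{theorem}

The counterexamples are in Appendix~\ref{app:optimal}. For $d=3$ they use that a plane over a finite field is a union of finitely many lines. For $d\ge4$ they use that the term $\tau^2$ can make two cancellations incompatible.

\paragraph{The guarantee of the chunk algorithm.}
We next compare the output $\bar C$ of the chunk algorithm with the optimum.

\begin{theorem}\label{thm:chunk}
For $d=1$, the complex $\bar C$ is smallest. For $d=2$, we have $|\bar C|\le3\opt(C)$, and the factor $3$ cannot be lowered. For $d\ge3$, we have $|\bar C|\le2^d\opt(C)^{d-1}$, and this order of growth is attained over every field.
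\end{theorem}

The proof is also in Appendix~\ref{app:optimal}. For the upper bounds, one observes that $|\bar C|\le|W|$. The number $|W|$ depends only on the homology, so it can be estimated from an optimal complex instead of $C$.

\section{Hardness}\label{sec:hard}

We now work with Turing machines. The field $\F$ is fixed and arbitrary. Input coefficients lie in its prime field, while solutions may use all of $\F$. Consider three decision problems.
\begin{itemize}
\item $\textsc{Size}(d,\F)$: given a $d$-filtered chain complex $C$ and an integer $s$, is $\opt(C)\le s$?
\item $\textsc{Equations}(\F)$: do given polynomials have a common zero over $\F$?
\item $\textsc{Invertible}(\F)$: is some $\F$-linear combination of given square matrices invertible?
\end{itemize}
The last one is Edmonds' problem~\cite{Edm}. Over a finite field, $\textsc{Equations}$ is well known to be NP-complete, and so is $\textsc{Invertible}$~\cite{BFS}. For the latter, take a matrix field $\mathbb K$ with at least three elements: $\F$ itself, or $\F_4\subseteq\F_2^{2\times2}$ if $\F=\F_2$. A graph is $|\mathbb K|$-colorable exactly when, for some $y_u\in\mathbb K$, the block-diagonal matrix with one block $y_u-y_v$ per edge $uv$ is invertible.

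\begin{theorem}\label{thm:hard}
Let $\Pi$ be $\textsc{Invertible}(\F)$ if $d=3$, and $\textsc{Equations}(\F)$ if $d\ge4$.
\begin{enumerate}
\item[(a)] The problems $\textsc{Size}(d,\F)$ and $\Pi$ reduce to each other in polynomial time.
\item[(b)] There are a constant $\kappa$ and a polynomial $\chi$ with the following property. From an instance of $\Pi$ of length $\ell$ and an integer $m\ge\chi(\ell)$, one can compute in time polynomial in $m$ a $d$-filtered chain complex $C$ such that:
\begin{itemize}
\item for a yes-instance, $\opt(C)\le\kappa m$ if $d\ge4$, and $\opt(C)\le\kappa\ell m$ if $d=3$;
\item for a no-instance, $\opt(C)\ge(m/2^{d-2})^{d-1}$.
\end{itemize}
\end{enumerate}
\end{theorem}

An algorithm has \emph{guarantee} $h$ if, on every input $C$, it returns a homology-equivalent complex with at most $h(\opt(C))$ generators. The chunk algorithm has guarantee $2^ds^{d-1}$.

\begin{corollary}\label{cor:approx}
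\begin{enumerate}
\item[(a)] Let $\F$ be finite and assume $\mathrm P\ne\mathrm{NP}$. For $d\ge4$, no polynomial-time algorithm has guarantee $o(s^{d-1})$. For $d=3$ and $\varepsilon>0$, none has guarantee $O(s^{2-\varepsilon})$.
\item[(b)] Let $\F=\Q$ and $d\ge4$. An algorithm of any running time that computes $\opt$, or that has guarantee $o(s^{d-1})$, yields an algorithm deciding whether an integer polynomial has a rational zero.
\end{enumerate}
\end{corollary}

The preprints~\cite{OAI,BB} prove that the last problem is undecidable, so the algorithms in (b) do not exist. Nothing else in this paper depends on them.

\begin{proof}[Proof of Corollary~\ref{cor:approx}]
We may assume that the guarantee $h$ is non-decreasing. For $d\ge4$, we have $h(\kappa m)<(m/2^{d-2})^{d-1}$ for all $m$ above a constant. For $d=3$, we have $h(\kappa\ell m)<m^2/4$ for all $m$ above a polynomial in $\ell$. For such $m\ge\chi(\ell)$, the size of the output on the complex of Theorem~\ref{thm:hard}(b) decides the given instance of $\Pi$. The claim on computing $\opt$ follows from Theorem~\ref{thm:hard}(a).
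\end{proof}

\paragraph{Configurations of subspaces.}
The reduction passes through a problem in linear algebra. A \emph{half-configuration} in a finite-dimensional space $X$ consists of a finite-dimensional space $U$ and pairs of subspaces $U_j\subseteq U$, $X_j\subseteq X$ for $0\le j\le r$. We require that $\sum_jU_j=U$, and that $U_0$ and $X_0$ are identified with one space $V$. A linear map $\phi\colon U\to X$ is \emph{admissible} if $\phi(U_j)\subseteq X_j$ for all $j$. It is \emph{regular} if, in addition, $\phi|_V\colon V\to V$ is invertible.

A \emph{configuration} consists of a half-configuration in $X$ and a second one, written with primes, in the dual space $X'=X^*$. Adding zero subspaces, we assume that both have the same $r$. The configuration is \emph{solvable} if there are regular maps $\phi\colon U\to X$ and $\phi'\colon U'\to X'$ whose images annihilate each other. It is \emph{one-sided} if $U'=0$; then it is solvable exactly when a regular $\phi$ exists. Its \emph{size} is $g=1+r+\dim U+\dim U'+\dim X$.

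\begin{lemma}\label{lem:config}
An instance of $\textsc{Invertible}(\F)$ can be turned in polynomial time into a one-sided configuration that is solvable exactly for yes-instances, where $\dim V$ is the order of the matrices. The same holds for $\textsc{Equations}(\F)$, with a two-sided configuration in which $\dim V=\dim V'=1$. Both configurations are defined over the prime field.
\end{lemma}

\begin{proof}
Let $\theta_y\colon U^\circ\to X^\circ$ depend linearly on $y\in\F^\nu$ and map a common subspace $V$ of $U^\circ$ and $X^\circ$ to itself. Put $U=U^\circ\oplus\F u$, and let $X$ be any space containing $X^\circ\oplus\F^\nu$. Take the pairs $(V,V)$, $(U^\circ,X^\circ)$, $(\F u,\F^\nu)$ and, for each $v$ in a basis of $U^\circ$, the pair
\[
\bigl(\F(v+u),\ \{\theta_yv+y: y\in\F^\nu\}\bigr).
\]
If $\phi$ is admissible and $\phi(u)=y$, the last pairs force $\phi(v)=\theta_yv$. So the admissible maps are exactly the maps $\theta_y\oplus(u\mapsto y)$.

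For $\textsc{Invertible}$, take $U^\circ=X^\circ=V$, and let $\theta_y$ be the combination of the given matrices with coefficients $y$.

For $\textsc{Equations}$, introduce variables for partial products until all equations have degree at most two. Write them as $\hat w^{\mathsf T}\Gamma\hat w=0$, where $\hat w=(1,w_1,\dots,w_{\nu-1})$. To the matrices $\Gamma$, add those of the bilinear forms $z_0y_i-z_iy_0$, and call the resulting list $\Gamma_1,\dots,\Gamma_k$. If $y_0z_0\ne0$, the added forms vanish exactly when $y$ and $z$ are proportional. Hence the system is solvable if and only if there are $y,z\in\F^\nu$ with $y_0z_0\ne0$ and $z^{\mathsf T}\Gamma_jy=0$ for all $j$.

Let $\Lambda=\F^\nu$ and $V=V'=\F$, and define
\[
\theta_y=y_0\oplus(\Gamma_1y|\cdots|\Gamma_ky)\colon V\oplus\F^k\to V\oplus\Lambda,\qquad
\theta'_z=z_0\oplus z^{\mathsf T}\colon V'\oplus\F\to V'\oplus\Lambda^* .
\]
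Apply the construction to $\theta$ in $X=(V\oplus\F^\nu)\oplus\Lambda\oplus(V'\oplus\F^\nu)^*$, and to $\theta'$ in $X^*$. The two maps are regular exactly when $y_0z_0\ne0$. Their images pair only through $\Lambda$ and $\Lambda^*$, so they annihilate each other exactly when all $z^{\mathsf T}\Gamma_jy$ vanish.
\end{proof}

\paragraph{Amplification.}
The main step makes the solvability of a configuration control about $m^{d-1}$ cancellations, at a cost of only about $m$ generators.

\begin{proposition}\label{prop:amp}
Let $d\ge3$. Consider a configuration of size $g$ defined over the prime field, one-sided if $d=3$, and an integer $m\ge g^{d+1}$. In time polynomial in $m$ and the input length, one can compute a $d$-filtered chain complex $C$ such that:
\begin{enumerate}
\item[(a)] if the configuration is solvable, then $\opt(C)=O\bigl(m(1+\dim V+\dim V')\bigr)$;
\item[(b)] if it is not solvable, then $\opt(C)\ge(m/2^{d-2})^{d-1}$;
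\item[(c)] if $V\ne0$, then $\|C\|\ge(m/2^{d-2})^{d-1}$.
\end{enumerate}
\end{proposition}

Appendix~\ref{app:hard} contains the proof, whose plan is as follows. The complex has three homology modules $L,M,N$. The ways of joining $L$ to $M$ and $M$ to $N$ determine admissible maps $\phi$ and $\phi'$, and the condition that the boundary map squares to zero forces their images to annihilate each other. To $V$ we attach an intersection $T$ of $d$ flags. The module $T$ has about $m^{d-1}$ minimal generators, but it is the kernel of a matrix of size $O(m)$. It is also rigid, so the same map $\phi|_V$ governs the cancellation of all these generators. A dual copy of $T$ does the same for $\phi'$.

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Part (b) combines Lemma~\ref{lem:config} and Proposition~\ref{prop:amp}. For $m$ above a polynomial in $\ell$, its upper bound is less than its lower bound. Hence $\Pi$ reduces to $\textsc{Size}(d,\F)$.

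Conversely, compute $W$ over the prime field; minimal resolutions remain minimal after extending scalars. By Corollary~\ref{cor:rank}, we must decide whether some twisting has $\rank\bar\tau\ge\rho$, where $\rho=\lceil(|W|-s)/2\rceil$, and we may assume $1\le\rho\le|W|$. This asks for a solution of $(\partial+\tau)^2=0$ and $G_1\bar\tau G_2=\mathrm{Id}_\rho$ in unknown matrices $\tau,G_1,G_2$, which is an instance of $\textsc{Equations}(\F)$.

For $d=3$, the matrices $\bar\tau$ form a linear space. Border them by $|W|-\rho$ rows and columns of free entries. The resulting space contains an invertible matrix if and only if some $\bar\tau$ has rank at least $\rho$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Optimality up to homology equivalence is attainable for two parameters, and for three parameters over infinite fields. In the remaining cases it is as hard as solving polynomial equations, and so is improving the exponent in the guarantee of the chunk algorithm.

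Some questions remain. For three parameters over a finite field, we exclude the guarantee $O(s^{2-\varepsilon})$ but not $o(s^2)$. Our hard instances are chain complexes, as in the input model of~\cite{FK}, and we have not shown that they can be realized by simplicial filtrations. Finally, we have not implemented the two-parameter algorithm, and we do not know how much of the factor $3$ it saves on real data.

\appendix

\section{Proofs from Section~\ref{sec:optimal}}\label{app:optimal}

The component $F_k\to F_{k+1}$ of a twisting anticommutes with $\partial$, so it represents a class in $\Ext^2(H_k,H_{k+1})$. The component $F_k\to F_{k+2}$ is a null-homotopy for the product of two consecutive classes. Conversely, every cocycle $F_{k,2}\to H_{k+1}$ lifts to a twisting whose only component is $F_k\to F_{k+1}$.

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Existence follows from Corollary~\ref{cor:rank} for $d=1$, and from Theorems~\ref{thm:two} and~\ref{thm:three} in the other two cases. For the counterexamples we specify the modules $H_k$, take $C=W$, and apply Corollary~\ref{cor:rank}.

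Let $d=3$ and $|\F|=q$, and let $\ell_0,\dots,\ell_q$ be the lines through the origin in $\F^2$. Put $p_j=(2j+1,\,2q-2j+1,\,1)$ for $0\le j\le q$. Let $H_0$ be the quotient of $R$ by $x_3$ and the monomials $x_1^{2j+1}x_2^{2q-2j+1}$. Let $H_1\subseteq R^2$ be generated by $\F^2$ at each value $p_j$, and by $\ell_j$ at the value $p_j-(1,1,0)$.

The resolution of $H_0$ is the staircase resolution in $x_1,x_2$, tensored with the Koszul complex of $x_3$. Ignore its generators with third coordinate $0$, where $H_1$ vanishes. What remains of $F_{0,2}$ is one generator $u_j$ at each $p_j$, and the generators of $F_{0,3}$ have boundaries $\pm(u_j-u_{j-1})$. The structure maps of $H_1$ are injective, so a cocycle $F_{0,2}\to H_1$ is the choice of one vector $v\in\F^2$ as the image of all $u_j$. The complex $W$ has exactly one $1$-generator of value $p_j$, which corresponds to $\F^2/\ell_j$. Therefore $\delta_1^{p_j}(W_\tau)=0$ if and only if $v\notin\ell_j$. This can be achieved for each $j$, but not for all $j$ at once.

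Let $d\ge4$, $p=\e_1+\e_2$ and $p'=p+\e_3+\e_4$. Take $H_0=\simple0$, $H_1=\simple p$ and $H_2=\simple{p'}$, which are resolved by Koszul complexes. The $\Ext$-algebra of the residue field of $R$ is the exterior algebra on classes $\zeta_1,\dots,\zeta_d$. So the two classes of a twisting are $\lambda\zeta_1\zeta_2$ and $\mu\zeta_3\zeta_4$, with $\lambda\mu=0$. Both $(\lambda,\mu)=(1,0)$ and $(0,1)$ occur. The only $1$-generator of $W$ at $p$ is that of $F_{1,0}$, and the only $2$-generator at $p'$ is that of $F_{2,0}$. Up to sign, the entries of $\bar\tau$ that hit them are $\lambda$ and $\mu$. Hence $\delta^p_1(W_\tau)=0$ exactly when $\lambda\ne0$, and $\delta^{p'}_2(W_\tau)=0$ exactly when $\mu\ne0$. No twisting achieves both.
\end{proof}

For Theorem~\ref{thm:chunk} we need an elementary estimate.

\begin{lemma}\label{lem:betti}
If $d\ge2$ and $D$ has $s$ generators, then $\sum_k\|H_k(D)\|\le2^ds^{d-1}$.
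\end{lemma}

\begin{proof}
Let $s_j$ be the number of generators with first coordinate $j$. Fix $p\in\Z^{d-1}$. We claim that the Betti numbers of all $H_k(D)$ on the line $\{p\}\times\Z$ sum to at most $2^ds_{p_1}$.

For $q\in\Z^{d-1}$, let $D^q$ be the complex of $\F[x_d]$-modules on the line $\{q\}\times\Z$. Form the Koszul complex of $H_k(D)$ at $p$ in the first $d-1$ directions. It is a complex of $\F[x_d]$-modules, and its one-parameter number $\|\cdot\|$ is the sum of the Betti numbers of $H_k(D)$ on the line. It has a filtration whose quotients are the $2^{d-2}$ two-term complexes
\[
u_{k,q}\colon H_k(D^{q-\e_1})\to H_k(D^q),\qquad q=p-\e_\alpha,\quad\alpha\subseteq\{2,\dots,d-1\}.
\]
By (F1), each contributes at most $\|\ker u_{k,q}\|+\|\coker u_{k,q}\|$. By the long exact sequence, $\bigoplus_k\ker u_{k,q}$ and $\bigoplus_k\coker u_{k,q}$ are subquotients of $D^q/D^{q-\e_1}$, which is free of total rank at most $s_{p_1}$. As $\F[x_d]$ is a principal ideal domain, each of the two has at most $s_{p_1}$ minimal generators and $s_{p_1}$ minimal relations. The total is at most $2^{d-2}\cdot4s_{p_1}$, as claimed.

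By (F4), a line contributes only if each $p_i$ is the $i$-th coordinate of a generator. This leaves at most $s^{d-2}$ choices for $(p_2,\dots,p_{d-1})$, and $\sum_js_j=s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chunk}]
By Theorem~\ref{thm:FK} and Proposition~\ref{prop:twist}, $\gamma^p_k(\bar C)=\delta^p_k(W_\tau)$ for some twisting $\tau$. This settles $d=1$, where there is only one twisting. In general it gives $|\bar C|\le|W|=\sum_k\|H_k\|$. For $d\ge3$, apply Lemma~\ref{lem:betti} to an optimal $D$. Sharpness follows from parts (a) and (c) of Proposition~\ref{prop:amp}, for the one-sided configuration with $U=V=X=\F$ and $r=0$.

For $d=2$, let $b_i$ be the total rank of the $F_{k,i}$. We have $b_2\le b_1$, because $F_{k,2}\to F_{k,1}$ is injective, and $b_1\le\opt(C)$ by Theorem~\ref{thm:two}. The algorithm cancels at most $b_2$ pairs, so $|W|\le\opt(C)+2b_2\le3\opt(C)$.

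For sharpness, let $H_0=R/(x_1,x_2)^m$, whose resolution has ranks $1$, $m+1$, $m$. Let $H_1$ be the free module $F_{0,2}$, and let $C=W$. Then $|\bar C|=3m+2$, while $\opt(C)=m+2$.
\end{proof}

\section{Proofs from Section~\ref{sec:hard}}\label{app:hard}

This appendix proves Proposition~\ref{prop:amp}. We identify $\Ext^n(Q_1,Q_2)$ with $\Hom(Q_1,Q_2[n])$ in the derived category, and we omit shifts when composing morphisms.

\paragraph{Complexes with three homology modules.}
Let $D$ have homology $L,M,N$ in dimensions $0,1,2$, and no other homology. Its canonical truncations fit into exact triangles
\[
M[1]\to D_{\le1}\to L\xrightarrow{\ e\ }M[2],\qquad N[2]\to D_{\ge1}\to M[1]\xrightarrow{\ e'\ }N[3],
\]
which define classes $e\in\Ext^2(L,M)$ and $e'\in\Ext^2(M,N)$.

\begin{lemma}\label{lem:k}
We have $e'e=0$. If $he=0$ for a non-zero map $h\colon M\to\simple a$, then $\delta^a_1(D)>0$. If $e'h=0$ for a non-zero map $h\colon\simple a\to M$, then $\delta^{a+\one}_{d+1}(D)>0$.
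\end{lemma}

\begin{proof}
The triangle $D_{\ge1}\to D\to L\to D_{\ge1}[1]$ maps to the first triangle above. Thus $e$ factors through $D_{\ge1}[1]\to M[2]$, and $e'e=0$. If $he=0$, then $h[1]$ extends to $D_{\le1}$. This gives a morphism $D\to\simple a[1]$, which is non-zero because it induces $h$ on $H_1$. If $e'h=0$, then $h[1]$ lifts to $D_{\ge1}$ and gives a non-zero morphism $\simple a[1]\to D$. In both cases (F3) applies.
\end{proof}

\paragraph{Modules on boxes.}
We define modules by increasing families of subspaces indexed by $a\in\Z^d$. To \emph{restrict} a family to a finite box means to replace it by zero outside the box; this operation is exact. A \emph{box module} is the restriction of the constant family $\F$. It is resolved by a Koszul complex, so its number $\|\cdot\|$ is $2^d$.

Call a module \emph{coarse} if it has dimension at most $g$ at each value and, for each $i$, the map $x_i$ into the value $a$ is bijective unless $a_i$ lies in a fixed set of $O(g)$ integers. By (F4), such a module has Betti numbers at only $O(g^d)$ values. Its Koszul complexes have dimension at most $2^dg$, so its number $\|\cdot\|$ is $O(g^{d+1})=O(m)$.

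\paragraph{An intersection of flags.}
Let $E\subseteq\F[t]$ consist of the polynomials of degree at most $m$, and let $E_+\subseteq E$ consist of those without constant term. Put $\pi_1=t$ and $\pi_{i+1}=1+\pi_1\cdots\pi_i$. The polynomials $\pi_1,\dots,\pi_{d-1}$ are pairwise coprime, and their degrees sum to $2^{d-2}$. For $a\in\Z^d$, define
\[
E^a_i=\{w\in E:\ \pi_i^{\max(0,-a_i)}\text{ divides }w\}\quad(i<d),\qquad
E^a_d=\{w\in E:\deg w\le a_d\},
\]
and $T^a=E^a_1\cap\dots\cap E^a_d$. Then $1\in T^a$ exactly when $a\ge0$, and $T^a=E$ when $a\ge m\one$. Moreover, $T^a=0$ unless $a\ge-m\one$ and $a_d\ge0$.

Let $\mathcal B$ be the set of $b\in\N^{d-1}$ for which $\pi^b=\prod_i\pi_i^{b_i}$ has degree at most $m$. It contains every $b$ whose entries are at most $m/2^{d-2}$, so
\[
|\mathcal B|\ge(m/2^{d-2})^{d-1}.
\]
For $b\in\mathcal B$, put $a(b)=(-b,\deg\pi^b)\in\Z^d$. Coprimality and a comparison of degrees give
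\begin{equation}\label{eq:T}
T^{a(b)}=\F\pi^b,\qquad T^a=0\quad\text{for }a<a(b).
\end{equation}

\paragraph{The module $M$.}
Put $c=m+r$, $o=c\one$ and $\Omega=[-c,3c+1]^d$. The map
\[
\sigma(a)=(2c+1-a_d,\dots,2c+1-a_1)
\]
is an order-reversing involution that preserves $\Omega$. For a finite-dimensional module $Q$, define $Q^\vee$ by $(Q^\vee)^a=(Q^{\sigma a})^*$. This is graded Matlis duality, followed by a shift and a permutation of the variables. It is exact, and $\Ext^n(Q_1,Q_2)\cong\Ext^n(Q_2^\vee,Q_1^\vee)$. By (F3), $\|Q^\vee\|=\|Q\|$.

Every definition below has a primed version, obtained by exchanging the two halves of the configuration. Let $P=E_+\otimes V$, so that $E\otimes V=V\oplus P$. We regard $E\otimes V$ as a subspace of both $U\oplus P$ and
\[
\tilde X=X\oplus P\oplus P'^*.
\]
The space $\tilde X'=X'\oplus P'\oplus P^*$ is dual to $\tilde X$.

Let $p_0=0$ and $p_j=(j,-m-j,0,\dots,0)$ for $1\le j\le r$. These points are pairwise incomparable. They, and all the $a(b)$, lie in $\Omega$ and are $\le o$. Define
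\begin{align*}
Y^a&=\sum_{p_j\le a}U_j, &
Z^a&=\begin{cases}\sum_{p_j\le a}X_j&\text{if }a\le o,\\ X&\text{otherwise,}\end{cases}\\
I^a&=T^a\otimes V+Y^a\subseteq U\oplus P, &
S^a&=T^a\otimes V+Z^a+P'^*\subseteq\tilde X .
\end{align*}
Let $K^a\subseteq\tilde X$ be the annihilator of $S'^{\sigma a}$. As $S'^{\sigma a}\supseteq P^*$, we have $K^a\subseteq X\oplus P'^*$. If $a\le o$, then $\sigma a\ge(c+1)\one$, so $S'^{\sigma a}=\tilde X'$ and $K^a=0$. Otherwise $Z^a=X$. In both cases $K^a\subseteq S^a$.

We turn these families into modules by restricting them to $\Omega$, and we set
\[
M=S/K.
\]
The pairing of $\tilde X$ with $\tilde X'$ identifies $M^\vee$ with $M'=S'/K'$.

\paragraph{The modules $L$ and $N$.}
We write $I$ as an intersection of two families, each of which ignores one coordinate. Embed $E$ diagonally in $G=E^{\oplus(d-1)}$. Let $\hat U$ be the sum of $G\otimes V$ and $U$, glued along $1\otimes V=V$. It contains $U\oplus P$. Using the unrestricted families, define subspaces of $\hat U$ by
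\[
A^a=\Bigl(\bigoplus_{i<d}E^a_i\Bigr)\otimes V+Y^{(a_1,\dots,a_{d-1},0)},\qquad
B^a=\begin{cases}E^a_d\otimes V+U&\text{if }a_d\ge0,\\ 0&\text{otherwise.}\end{cases}
\]
Then $A^a\cap B^a=I^a$ for all $a$. Indeed, both sides vanish for $a_d<0$. For $a_d\ge0$, the second summand of $A^a$ equals $Y^a$ and lies in $B^a$, while the first summand meets $B^a$ in $T^a\otimes V$.

Restrict $A$, $B$ and the constant family $\hat U$ to the box
\[
\Omega^+=[-c,3c+1]^{d-2}\times[-c-1,3c+1]^2 .
\]
Put $J_1=A\oplus B$ and $J_0=\hat U$, let $\Delta\colon J_1\to J_0$ be the difference map, and let $L=\coker\Delta$. The family $I$ vanishes on $\Omega^+\setminus\Omega$, so $\ker\Delta$ is the module $I$. Finally, put $N=L'^\vee$. We obtain exact sequences
\[
0\to I\xrightarrow{\ \iota\ }J_1\xrightarrow{\ \Delta\ }J_0\to L\to0,\qquad
0\to N\to J_0'^\vee\xrightarrow{\ \Delta'^\vee\ }J_1'^\vee\xrightarrow{\ \iota'^\vee\ }I'^\vee\to0,
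\]
with classes $\xi\in\Ext^2(L,I)$ and $\eta\in\Ext^2(I'^\vee,N)$.

\emph{The complex $C$ is the direct sum of minimal resolutions of $L$, $M$ and $N$, shifted to start in dimensions $0$, $1$ and $2$.} The three modules are explicit subquotients, over the prime field, of spaces of dimension $O(mg)$ on a grid of $O(m^d)$ points. So $C$ is computable within the stated time.

\begin{lemma}\label{lem:J}
$\|J_0\|+\|J_1\|=O(m(1+\dim V))$, and likewise with primes.
\end{lemma}

\begin{proof}
A flag has an adapted basis. Hence $J_0$, $B$ and the first summand of $A$ are direct sums of $O(m\dim V+g)$ box modules. The second summand of $A$ is coarse. The two summands meet in $V$ where $a_1,\dots,a_{d-1}\ge0$, and in zero elsewhere, so their intersection is a sum of $\dim V$ box modules. Now apply (F1).
\end{proof}

\begin{lemma}\label{lem:ext}
Any classes $e\in\Ext^2(L,M)$ and $e'\in\Ext^2(M,N)$ have the form $e=f\xi$ and $e'=\eta f'^\vee$ for homomorphisms $f\colon I\to M$ and $f'\colon I'\to M'$. If $e'e=0$, then $f'^\vee f=0$.
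\end{lemma}

\begin{proof}
Let $Q$ be a finite-dimensional module supported where $a_{d-1},a_d\in[-c,3c+1]$. The families $A$ and $\hat U$ do not depend on $a_d$, and $B$ does not depend on $a_{d-1}$. By (F4), every generator in the minimal resolutions of $J_0$ and $J_1$ has $a_{d-1}$ or $a_d$ in $\{-c-1,3c+2\}$. The module $Q$ vanishes at these values, so $\Ext^n(J_i,Q)=0$ for all $n$ and $i=0,1$. By the long exact sequences, composition with $\xi$ is a bijection
\begin{equation}\label{eq:xi}
\Ext^n(I,Q)\to\Ext^{n+2}(L,Q).
\end{equation}
Dually, if $Q$ is supported where $a_1,a_2\in[-c,3c+1]$, then $\Ext^n(Q,J_i'^\vee)=0$, and composition with $\eta$ is a bijection
\begin{equation}\label{eq:eta}
\Ext^n(Q,I'^\vee)\to\Ext^{n+2}(Q,N).
\end{equation}
Taking $Q=M$ and $n=0$ in both gives $f$ and $f'$.

The module $N$ is supported in $\sigma\Omega^+=[-c,3c+2]^2\times[-c,3c+1]^{d-2}$. So~\eqref{eq:xi} applies to $Q=N$ if $d\ge4$. It also applies if $d=3$, because then the configuration is one-sided and $N=0$. Hence $\eta f'^\vee f\xi=0$ implies $\eta f'^\vee f=0$. Now~\eqref{eq:eta} with $Q=I$ gives $f'^\vee f=0$.
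\end{proof}

\paragraph{A solution gives a small complex.}
\begin{proof}[Proof of Proposition~\ref{prop:amp}(a)]
Let $\phi,\phi'$ solve the configuration. Extend $\phi$ to a map $U\oplus P\to X\oplus P$ by $\mathrm{id}_{E_+}\otimes\phi|_V$. The extension sends $I^a$ into $S^a$, so it defines $f\colon I\to M$. Define $f'\colon I'\to M'$ in the same way. The subspaces $\phi(U)\oplus P\subseteq\tilde X$ and $\phi'(U')\oplus P'\subseteq\tilde X'$ annihilate each other. Therefore
\[
\mathcal E=\bigl[I\xrightarrow{\ f\ }M\xrightarrow{\ f'^\vee\ }I'^\vee\bigr]
\]
is a complex.

We claim that $\|\mathcal E\|=O(m)$. Let $\bar T$ be the image of $T$ under the projection $E\to E_+$, restricted to $\Omega$. The projection onto $P$ vanishes on $K$, and it induces a surjection from $\mathcal E$ onto $[\bar T\otimes V\to\bar T\otimes V\to0]$. The latter complex is acyclic, since $\phi|_V$ is invertible. To find the kernel, note that $T^a\otimes V$ meets $V$ only when $a\ge0$, in which case $Y^a$ and $Z^a$ contain $V$. So the kernel and its dual are
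\[
\bigl[Y\to(Z\oplus P'^*)/K\to I'^\vee\bigr]\qquad\text{and}\qquad
\bigl[I'\to S'/(Z^\perp\oplus P^*)\to Y^\vee\bigr],
\]
where $(Z^\perp)^a\subseteq X'$ is the annihilator of $Z^{\sigma a}$. In the same way, the projection onto $P'$ maps this dual onto an acyclic complex, now with kernel $[Y'\to Z'/Z^\perp\to Y^\vee]$. Thus $\mathcal E$ is connected by quasi-isomorphisms to the dual of this last complex. Its terms are coarse, since the space at $a$ is determined by comparing the coordinates of $a$ with $O(g)$ fixed integers. The claim follows from (F1).

Next, consider the complex
\[
\mathcal F=\bigl[I\to J_1\oplus M\oplus J_1'^\vee\to I'^\vee\bigr],\qquad
u\mapsto(\iota u,fu,0),\quad(j,w,j')\mapsto f'^\vee w+\iota'^\vee j' .
\]
Its first map is injective and its second map is surjective. So its only homology is a module $D_1$ in the middle, and $\|D_1\|=\|\mathcal F\|$. The term $J_1$ is a subcomplex, and $\mathcal F/J_1$ contains $\mathcal E$ with quotient $J_1'^\vee$. Hence $\|D_1\|\le\|J_1\|+\|\mathcal E\|+\|J'_1\|$.

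Define a complex in dimensions $2,1,0$ by
\[
D=\bigl[J_0'^\vee\to D_1\to J_0\bigr],\qquad y\mapsto[0,0,\Delta'^\vee y],\quad[j,w,j']\mapsto\Delta j .
\]
The last map has image $\Delta(J_1)$, so $H_0(D)=L$. Since $\iota$ is injective, the first map has kernel $\ker\Delta'^\vee$, so $H_2(D)=N$. A $1$-cycle has $j\in\iota(I)$, so it has a unique representative of the form $(0,w,j')$. The map sending this cycle to $w\in M$ is surjective, because $\iota'^\vee$ is. Its kernel consists of the $(0,0,j')$ with $j'\in\ker\iota'^\vee$, which are exactly the boundaries. So $H_1(D)\cong M$.

By (F2), (F1) and Lemma~\ref{lem:J}, we get $\opt(C)\le\|D\|=O(m(1+\dim V+\dim V'))$.
\end{proof}

\paragraph{A small complex gives a solution.}
\begin{proof}[Proof of Proposition~\ref{prop:amp}(b) and (c)]
We first list $I$ and $M$ at the relevant values. Recall that $M^a=S^a$ for $a\le o$. We have $T^{p_0}=\F\cdot1$, and $T^{p_j}=0$ for $j\ge1$. Also $p_j\not\le a(b)$ for $j\ge1$, and $p_0\le a(b)$ only if $a(b)=0$. Together with~\eqref{eq:T}, this gives
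\begin{align}
I^{p_j}&=U_j, & M^{p_j}&=X_j\oplus P'^*,\label{eq:pj}\\
I^{a(b)}&=\pi^b\otimes V, & M^{a(b)}&=(\pi^b\otimes V)\oplus P'^*,\qquad M^a\subseteq P'^*\ \text{ for }a<a(b).\label{eq:ab}
\end{align}
If $V\ne0$, then $M$ has a minimal generator at each $a(b)$. Hence $\|C\|\ge\|M\|\ge|\mathcal B|$, which proves (c).

Now let $D$ be homology-equivalent to $C$, with $|D|<|\mathcal B|$. We show that the configuration is solvable. Let $e,e'$ be the classes of $D$. By Lemmas~\ref{lem:k} and~\ref{lem:ext}, we have $e=f\xi$ and $e'=\eta f'^\vee$ with $f'^\vee f=0$.

For $a\le o$ in $\Omega$, the structure maps of $I$ and $M$ from $a$ to $o$ are inclusions. So $f^a$ is a restriction of $f^o\colon I^o=U\oplus P\to\tilde X$. Let $\psi\colon U\oplus P\to X\oplus P$ be $f^o$ followed by the projection along $P'^*$. By~\eqref{eq:pj} and $U=\sum_jU_j$, the restriction $\phi=\psi|_U$ is an admissible map $U\to X$. In the same way, $f'$ yields an admissible map $\phi'$.

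\emph{The images annihilate each other.} Let $u\in U$ and $u'\in U'$. As $o\le\sigma o$, the element $f'^{\sigma o}u'$ is the class of $f'^ou'$. Evaluating $f'^\vee f=0$ at $o$ therefore gives $\langle f^ou,f'^ou'\rangle=0$. Since $f^ou\in\phi u+P'^*$ and $f'^ou'\in\phi'u'+P^*$, this pairing equals $\langle\phi u,\phi'u'\rangle$.

\emph{The map $\psi$ equals $\mathrm{id}_E\otimes\phi|_V$ on $E\otimes V$.} By~\eqref{eq:ab}, $\psi$ preserves every subspace $\pi^b\otimes V$. As $d\ge3$, the polynomials $t^i$ for $i\le m$ and $t^i(1+t)$ for $i<m$ are among the $\pi^b$. The former give $\psi(t^i\otimes v)=t^i\otimes\psi_iv$ for maps $\psi_i\colon V\to V$, and the latter give $\psi_i=\psi_{i+1}$. Finally, $\psi_0=\phi|_V$.

\emph{Both maps are regular.} Suppose that $\phi|_V$ is singular. Choose a non-zero functional on $V$ that vanishes on $\phi(V)$. For $b\in\mathcal B$, apply it on $\pi^b\otimes V$ and extend it by zero on $P'^*$. By~\eqref{eq:ab}, this defines a non-zero homomorphism $h\colon M\to\simple{a(b)}$. By the previous step, $hf=0$, and so $he=0$. Lemma~\ref{lem:k} gives $\delta^{a(b)}_1(D)>0$ for every $b\in\mathcal B$, which contradicts $|D|<|\mathcal B|$.

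If $\phi'|_{V'}$ is singular, the same argument gives non-zero maps $h\colon M'\to\simple{a(b)}$ with $hf'=0$. Their duals $h^\vee\colon\simple{\sigma a(b)}\to M$ satisfy $f'^\vee h^\vee=0$, and so $e'h^\vee=0$. Lemma~\ref{lem:k} gives $\delta^{\sigma a(b)+\one}_{d+1}(D)>0$ for every $b\in\mathcal B$, again a contradiction.

Hence $\phi$ and $\phi'$ solve the configuration. For an unsolvable configuration we conclude that $\opt(C)\ge|\mathcal B|\ge(m/2^{d-2})^{d-1}$.
\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{BV} M.~Banks and K.~VandeBogert. Differential modules and deformations of free complexes. arXiv:2308.01973.
\bibitem{BLL} U.~Bauer, F.~Lenzen and M.~Lesnick. Dualities in multiparameter persistence. arXiv:2603.18224.
\bibitem{BB} M.~Bhargava and A.~Burungale. A Diophantine definition of $\Z$ in $\Q$. arXiv:2611.16130.
\bibitem{BBK} H.~B.~Bjerkevik, M.~B.~Botnan and M.~Kerber. Computing the interleaving distance is NP-hard. \emph{Found. Comput. Math.} 20, 2020.
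\bibitem{BE} M.~K.~Brown and D.~Erman. Minimal free resolutions of differential modules. arXiv:2103.08471.
\bibitem{BFS} J.~F.~Buss, G.~S.~Frandsen and J.~O.~Shallit. The computational complexity of some problems of linear algebra. \emph{J. Comput. System Sci.} 58, 1999.
\bibitem{DLM} T.~K.~Dey, M.~Lavrenko and S.~Mukherjee. An optimal algorithm for computing minimal homology presentation and resolution in 2-parameter. arXiv:2612.05934.
\bibitem{DV} T.~K.~Dey and S.~Varshney. Computing homology presentations from 3-parameter filtrations efficiently. arXiv:2612.15321.
\bibitem{Edm} J.~Edmonds. Systems of distinct representatives and linear algebra. \emph{J. Res. Nat. Bur. Standards} 71B, 1967.
\bibitem{FK} U.~Fugacci and M.~Kerber. Chunk reduction for multi-parameter persistent homology. \emph{SoCG 2019}. arXiv:1812.08580.
\bibitem{FKR} U.~Fugacci, M.~Kerber and A.~Rolle. Compression for 2-parameter persistent homology. arXiv:2107.10924.
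\bibitem{GL} A.~Guidolin and C.~Landi. Morse inequalities for the Koszul complex of multi-persistence. arXiv:2108.11427.
\bibitem{IKS} G.~Ivanyos, M.~Karpinski and N.~Saxena. Deterministic polynomial time algorithms for matrix completion problems. \emph{SIAM J. Comput.} 39, 2010.
\bibitem{LS} C.~Landi and S.~Scaramuccia. Relative-perfectness of discrete gradient vector fields and multi-parameter persistent homology. arXiv:1904.05081.
\bibitem{LW} M.~Lesnick and M.~Wright. Computing minimal presentations and bigraded Betti numbers of 2-parameter persistent homology. arXiv:1902.05708.
\bibitem{MS} E.~Miller and B.~Sturmfels. \emph{Combinatorial Commutative Algebra}. Springer, 2005.
\bibitem{Nie} H.~Niederreiter. Low-discrepancy and low-dispersion sequences. \emph{J. Number Theory} 30, 1988.
\bibitem{OAI} OpenAI. Hilbert's tenth problem over the rational numbers. Preprint, September 2026, \texttt{github.com/openai/math}.
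\bibitem{Wei} C.~A.~Weibel. \emph{An Introduction to Homological Algebra}. Cambridge University Press, 1994.
\end{thebibliography}

\end{document}
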